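\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\no}{n^{\mathrm{o}}}
\newcommand{\nev}{n^{\mathrm{e}}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

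\title[Time-dependent damping beyond geometric control]{Local Energy Decay and its Failure for Time-Dependent Damping beyond Geometric Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study waves on stationary, asymptotically flat space-times with a time-dependent damping that need not meet the trapped rays. If integrated local energy decay holds with some finite loss of derivatives for the undamped equation, or for one stationary damping, then local energy decays for every larger smooth damping. A loss of less than one derivative is inherited unchanged. In contrast, if there is a Diophantine elliptic periodic null geodesic, then an arbitrarily small non-negative damping can hold almost all the energy of a smooth solution in a compact set forever. Thus the logarithmic decay theorems of Lebeau and Burq fail for time-dependent damping, even in qualitative form. The proofs rest on a G\r{a}rding inequality with an arbitrarily large gain of derivatives, and on a nearly lossless transfer of energy between Gaussian beams by absorbing gratings.
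\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a smooth Lorentzian metric of signature $(-+++)$ on $\Rb_t\times\Rb^3_x$. Throughout, $g$ is independent of $t$, the field $\p_t$ is uniformly time-like, and the slices $\{t=\text{const}\}$ are uniformly space-like. We consider
\[
P_a=\Box_g+a(t,x)\p_t,\qquad \Box_g=D_\mu g^{\mu\nu}D_\nu,\qquad a\geq0,
\]
and write $u[t]=(u(t),\p_tu(t))$ and $\p=(\p_t,\nabla)$. The energy in a set $\Omega$ is
\[
E_\Omega[u](t)=\int_\Omega -g^{00}|\p_tu|^2+g^{ij}\p_iu\,\overline{\p_ju}\,dx\simeq\nm{\p u(t)}_{L^2(\Omega)}^2,\qquad E=E_{\Rb^3}.
\]

Kleinhenz and McNulty \cite{KM25} proved integrated local energy decay for $P_a$ under the time-dependent geometric control condition, which requires every trapped ray to be uniformly damped. For stationary problems, much is known without such a condition. Unstable trapping typically costs a finite number of derivatives, and energy decays at least logarithmically whatever the trapping \cite{Leb96,Bur98,Mos16}. Since damping only removes energy, one may expect both statements to survive a time-dependent damping. We show that decay survives in the first case and can be destroyed in the second.

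We use the asymptotic conditions and norms of \cite{KM25}.

\begin{definition}\label{d:af}
Set $A_j=\{2^{j-1}\leq\ip{x}\leq2^{j+1}\}$ for $j\geq0$, and let $m$ be the Minkowski metric. The metric $g$ is asymptotically flat if $\sum_j\|\ip{x}^{|\alpha|}\p^\alpha(g-m)\|_{L^\infty(A_j)}<\infty$ for every $\alpha$. A damping is a non-negative $a\in C^\infty(\Rb^4)$ such that $\sum_j\|\ip{x}^{1+|\alpha|}\p^\alpha a\|_{L^\infty(\Rb\times A_j)}<\infty$ for every $\alpha$.
\end{definition}

We always assume that $g$ is asymptotically flat. For a time interval $I$, put
\begin{gather*}
\nm{u}_{LE(I)}=\sup_j\|\ip{x}^{-1/2}u\|_{L^2(I\times A_j)},\qquad
\nm{f}_{LE^*(I)}=\sum_j\|\ip{x}^{1/2}f\|_{L^2(I\times A_j)},\\
\nm{u}_{LE^1(I)}=\nm{\p u}_{LE(I)}+\|\ip{x}^{-1}u\|_{LE(I)}.
\end{gather*}
If $I$ is omitted, it is $\Rb_+$.

\begin{definition}\label{d:loss}
Let $b=b(x)$ be a stationary damping, possibly zero, and let $\beta\geq0$. We say that $P_b$ has integrated local energy decay with loss $\beta$ if
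\begin{align}
\nm{u}_{LE^1}&\leq C\nm{\p u(0)}_{H^\beta}&&\text{when } P_bu=0,\label{e:H1}\\
\nm{u}_{LE^1}&\leq C\|\ip{D_t}^\beta f\|_{LE^*(\Rb)}&&\text{when } P_bu=f,\ u[0]=0.\label{e:H2}
\end{align}
Here $f$ is any Schwartz function vanishing for $t\leq0$.
\end{definition}

Our first theorem places no control, smallness or slow variation condition on the damping.

\begin{theorem}\label{t:decay}
Suppose $P_b$ has integrated local energy decay with loss $\beta<\infty$. Let $a\geq b$ be any damping, and let $P_au=0$.
\begin{enumerate}
\item There are $s>0$ and $p<\infty$, depending only on $\beta$, such that for every $R>0$
\begin{equation}\label{e:main}
\sup_{t\geq0}\nm{\p u(t)}_{H^s}+\Big(\int_0^\infty\nm{\p u(t)}_{L^2(|x|<R)}^p\,dt\Big)^{1/p}\leq C_R\nm{\p u(0)}_{H^s}.
\end{equation}
Moreover, $\nm{\p u(t)}_{L^2(|x|<R)}\to0$ as $t\to\infty$ for every solution of finite energy.
\item If $0<\beta<1$, then
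\[
\sup_{t\geq0}\nm{\p u(t)}_{H^\beta}+\nm{u}_{LE^1}\leq C\nm{\p u(0)}_{H^\beta}.
\]
\end{enumerate}
\end{theorem}

We next turn to stable trapping. Let $\mathsf p(x,\tau,\xi)$ be the principal symbol of $\Box_g$. Null geodesics, up to time translation, correspond to orbits of the Hamiltonian $\mathsf p(x,-1,\xi)$ on its zero set in $T^*\Rb^3$.

\begin{definition}\label{d:elliptic}
A Diophantine elliptic periodic null geodesic is a periodic orbit of this flow which projects one-to-one onto an embedded circle $\Gamma\subset\Rb^3$, and whose linearized Poincar\'e map has eigenvalues $e^{\pm2\pi i\omega_1},e^{\pm2\pi i\omega_2}$, where $\omega\in\Rb^2$ satisfies, for some $c,C>0$,
\begin{equation}\label{e:dioph}
|n\cdot\omega+l|\geq c|n|^{-C}\qquad\text{for all } n\in\Zb^2\setminus0,\ l\in\Zb.
\end{equation}
\end{definition}

\begin{theorem}\label{t:trap}
Suppose $g$ has a Diophantine elliptic periodic null geodesic $\Gamma$. Let $\Omega$ be a neighborhood of $\Gamma$, let $B$ be a ball centered on $\Gamma$, and let $b$ be any damping vanishing on $\Rb\times\Omega$, for instance $b=0$. For every $\e>0$ and $k\in\Nb$ there are
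\begin{enumerate}
\item a damping $a$ supported in $(0,\infty)\times B$, with $\nm{a}_{C^k(\Rb^4)}\leq\e$ and $\nm{\p^\alpha a(t)}_{L^\infty}\to0$ as $t\to\infty$ for every $\alpha$, and
\item a non-zero real solution of $P_{b+a}u=0$ with smooth, compactly supported data,
\end{enumerate}
such that
\[
E_\Omega[u](t)\geq(1-\e)E[u](0)\qquad\text{for all } t\geq0.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item When $g=-dt^2+h$, with $h$ Euclidean outside a ball, and $b=0$, Definition \ref{d:loss} is the space-time form of the bound $O(\ip{\tau}^{\beta-1})$ for the cutoff resolvent. One passes from the resolvent bound to the definition by Plancherel's theorem, using the Minkowski estimate outside the ball. The known bounds for hyperbolic trapping under a pressure condition \cite{NZ09} and for normally hyperbolic trapping \cite{WZ11} correspond to every $\beta>0$. Those for finitely degenerate trapping \cite{CW13,BCMP19} correspond to $\beta<1$.
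\item Condition \eqref{e:dioph} holds for almost every $\omega$. For an example, take $g=-dt^2+h$, where $h$ is Euclidean outside a ball and equals $(1-\omega_1^2x_1^2-\omega_2^2x_2^2)dy^2+dx_1^2+dx_2^2$, $y\in\Rb/2\pi\Zb$, on a thin solid torus. On this space-time the local energy of every undamped wave tends to zero \cite{Bur98,Mos16}. So it is the damping that causes the failure of decay in Theorem \ref{t:trap}.
\item We do not know whether one can take $p=2$ in \eqref{e:main}, for smoother data, when $\beta\geq1$. Nor do we know whether \eqref{e:dioph} can be dropped.
\end{enumerate}
\end{remark}

The same proofs apply to the total energy on a closed manifold.

\begin{theorem}\label{t:closed}
Let $M$ be a closed connected Riemannian manifold and $P_a=\p_t^2-\Delta+a\p_t$. Here a damping is a non-negative smooth function on $\Rb\times M$ that is bounded together with each of its derivatives. Let $b$ be a stationary damping.
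\begin{enumerate}
\item Suppose that, for some $\delta>0$, solutions of $P_bu=0$ obey $\nm{\p u(t)}_{L^2}\leq C\ip{t}^{-\delta}\nm{\p u(0)}_{H^1}$. Then there are $s,\delta'>0$, depending only on $\delta$, such that for each damping $a\geq b$, solutions of $P_au=0$ obey $\nm{\p u(t)}_{L^2}\leq C\ip{t}^{-\delta'}\nm{\p u(0)}_{H^s}$.
\item If $\dim M=3$ and $b$ vanishes near a Diophantine elliptic closed geodesic, then the conclusion of Theorem \ref{t:trap} holds.
\end{enumerate}
\end{theorem}

On flat tori \cite{AL14} and hyperbolic surfaces \cite{Jin20}, the hypothesis of (1) holds for every $b\not\equiv0$. Hence on these manifolds every damping that is bounded below by a positive constant on a fixed open set gives polynomial decay. In (2), $b$ may equal $1$ outside an arbitrarily thin tube.

\subsection{Additional Preliminaries}

We give $\Hc=\dot H^1\times L^2$ the norm $E^{1/2}$, and let $\Hc^s$ be the subspace where $\nm{\p u}_{H^s}<\infty$. Since $g$ is stationary,
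\begin{equation}\label{e:energy}
\frac{d}{dt}E[u]=2\Re\ip{P_au,\p_tu}-2\|a^{1/2}\p_tu\|_{L^2_x}^2 .
\end{equation}
Thus the evolution for $P_au=0$ is a contraction on $\Hc$, and
\begin{equation}\label{e:diss}
2\|a^{1/2}\p_tu\|_{L^2(\Rb_+\times\Rb^3)}^2\leq E[u](0).
\end{equation}
If $P_au=0$ and $P_aU=F_1+a^{1/2}F_2$ on $[0,T]$, then \eqref{e:energy} applied to $u-U$ gives
\begin{equation}\label{e:stab}
\sup_{0\leq t\leq T}\nm{u[t]-U[t]}_{\Hc}\leq C\big(\nm{u[0]-U[0]}_{\Hc}+\nm{F_1}_{L^1_tL^2_x}+\nm{F_2}_{L^2_tL^2_x}\big),
\end{equation}
with $C$ independent of $a$ and $T$.

For stationary $b$, let $e^{tG_b}$ be the contraction semigroup on $\Hc$ that solves $P_bu=0$. By elliptic regularity the domain of $G_b^N$ is $\Hc^N$. We use the conventions $\Nb=\{0,1,\dots\}$ and $\hat f(\tau)=\int e^{-it\tau}f(t)\,dt$.

\subsection{Literature Review}

Integrated local energy decay on non-trapping backgrounds is treated in \cite{MST20}. Undamped trapping rules out the lossless estimate \cite{Ral69,Sbi15}. The estimate is restored by a damping that controls the trapped set. This was shown in \cite{BR14,Kof23} for stationary damping, in \cite{KM25} for time-dependent damping, and in \cite{AT26} for slowly varying metrics. On compact manifolds, time-dependent geometric control gives exponential decay \cite{LRLTT17,Kle22}, and weakened forms of it give slower uniform rates \cite{Kle25}. All of these results require each trapped ray to meet the damping. Non-uniform rates for abstract time-periodic systems are studied in \cite{PS19}.

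For stationary problems without control, logarithmic decay is due to Lebeau \cite{Leb96} on compact manifolds, to Burq \cite{Bur98} in exterior domains, and to Moschidis \cite{Mos16} on stationary space-times. These works, like those on polynomial decay cited above, estimate each range of time frequencies separately. A time-dependent damping couples these ranges. We are not aware of earlier results like Theorems \ref{t:decay} and \ref{t:trap} for general time-dependent damping.

Several ideas are borrowed. Treating $a\p_tu$ as a source controlled by \eqref{e:diss} follows \cite[Section 6]{KM25} and \cite{Har89}. Lemma \ref{l:poly} is an $L^2$ instance of the theory of polynomial weights for functions with vanishing moments \cite{SW82,MWY83}. The beams of Section \ref{s:beams} are classical \cite{GW76,Ral77}. Our construction of the damping is suggested by two physical effects: weak absorption when the absorbers sit at the nodes of an interference pattern (the Borrmann effect \cite{BC64}), and the dragging of a quantum state by repeated measurement \cite{AV80}. Transfer of energy to high frequencies by time-dependent potentials is familiar for conservative equations, see for example \cite{Bou99}.

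\subsection{Outline of the Proofs}

\subsubsection{Outline of the Decay Estimate}
Definition \ref{d:loss} and \eqref{e:diss} give local energy decay in a norm $H^{-N}_t$. Decay in the energy norm can then fail only through a transfer of energy to high frequencies. Up to harmless terms, the change in the $\Hc^s$ energy is $-\Re\ip{a\p_tu,|D_t|^{2s}\p_tu}$. A double commutator estimate bounds this in terms of the $H^{s-1}_t$ norm of $\p_tu$, which suffices when $\beta<1$. For general $\beta$ we need a bound in terms of the $H^{-N}_t$ norm. We prove that this holds for every $N$, provided $s$ is small in terms of $N$.

\subsubsection{Outline of the Damping Construction}
Along $\Gamma$ there are beams of frequency $\lambda$ that live longer than any power of $\lambda$. A superposition of two beams of different frequencies has nodes. A thin absorbing grating placed at the nodes dissipates very little, and if the grating is moved slowly, the solution adjusts so that its nodes follow. We move it from a zero of the first beam to a region where the second beam is relatively negligible. This transfers nearly all the energy from the first beam to the second. The long lifetime allows the damping to be $O(\lambda^{-\infty})$. The losses are summable along $\lambda=3^n\lambda_0$, so the energy reaches ever higher frequencies before it can escape.

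\subsubsection{Structure of the Paper}
Section \ref{s:garding} proves the G\r{a}rding inequality. Section \ref{s:decay} deduces Theorems \ref{t:decay} and \ref{t:closed}(1). Section \ref{s:beams} describes $\Box_g$ near $\Gamma$. Section \ref{s:construct} proves Theorems \ref{t:trap} and \ref{t:closed}(2).

\section{A G\r{a}rding Inequality with Arbitrary Gain}\label{s:garding}

In this section all functions depend on $t\in\Rb$ only, and $D=D_t$. Fix a smooth, positive, even function $\Lambda(\tau)$ equal to $|\tau|$ for $|\tau|\geq1$. We also write $\Lambda$ for $\Lambda(D)$.

\begin{proposition}\label{p:garding}
For each integer $N\geq1$ there are $s_0\in(0,1)$, $K\in\Nb$ and $C>0$ such that
\[
\Re\ip{av,\Lambda^{2s}v}\geq-C\nm{a}_{C^K(\Rb)}\nm{v}_{H^{-N}(\Rb)}^2
\]
for all $0\leq s\leq s_0$, all smooth $a\geq0$ and all Schwartz functions $v$.
\end{proposition}

The Fefferman--Phong inequality \cite{FP78} gives the error $\nm{v}_{H^{s-1}}^2$. Some restriction on $s$ is needed to do better. If $\hat v\in C_c^\infty(0,\infty)$, then
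\[
2\pi\Re\ip{t^2v,|D|^{2s}v}=\int\tau^{2s}|\hat v'|^2-s(2s-1)\tau^{2s-2}|\hat v|^2\,d\tau .
\]
For $s>1/2$ this takes negative values, since the sharp Hardy constant is $(s-1/2)^2$.

\subsection{Weighted Multiplier Estimates}

Below, $\mu$ is a smooth compactly supported symbol with values in a Hilbert space. We set $[\mu]_l=\max_{k\leq l}\sup_{\tau\geq\lambda}\tau^k|\mu^{(k)}(\tau)|$, where $\lambda>0$ is given. Norms without a subscript are $L^2$ norms.

\begin{lemma}\label{l:poly}
Let $V$ be a polynomial of degree $d$ with all roots in $\{\Im z\leq0\}$. If $f$ is Schwartz and $\supp\hat f\subset[\lambda,\infty)$, then $\nm{V\mu(D)f}\leq C_d[\mu]_d\nm{Vf}$.
\end{lemma}

\begin{proof}
Let $h$ be Schwartz with $\supp\hat h\subset[\lambda,\infty)$. Let $\Im z\leq0$ and $h_1=(t-z)h$. Then $\hat h_1=(i\p_\tau-z)\hat h$, so
\[
|\hat h(\tau)|=\Big|\int_0^\tau e^{-iz(\tau-\sigma)}\hat h_1(\sigma)\,d\sigma\Big|\leq\int_0^\tau|\hat h_1(\sigma)|\,d\sigma .
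\]
Hardy's inequality gives $\|\tau^{-j-1}\hat h\|\leq2\|\tau^{-j}\hat h_1\|$ for all $j\geq0$. The derivative $V^{(k)}$ is a sum of at most $d!$ polynomials, each obtained from $V$ by deleting $k$ linear factors. Restoring these factors one at a time, we find $\|\tau^{-k}\widehat{V^{(k)}f}\|\leq C_d\nm{Vf}$. The lemma follows from Plancherel's theorem and the Leibniz formula
\[
V\mu(D)f=\sum_{k=0}^d\frac{(-1)^k}{k!}\mu^{(k)}(D)\big((D^kV)f\big).\qedhere
\]
\end{proof}

Next we pass to smooth weights. Write $\nm{f}_a=\|a^{1/2}f\|$.

\begin{lemma}\label{l:band}
Let $d\geq1$, $a\geq0$ and $\nm{a}_{C^{2d}}\leq1$. If $f$ is Schwartz and $\supp\hat f\subset[\lambda,\infty)$, then
\[
\nm{\mu(D)f}_a\leq C_d[\mu]_{2d+1}\big(\nm{f}_a+\lambda^{-d}\nm{f}\big).
\]
\end{lemma}

\begin{proof}
Fix $t_0$. Let $A$ be the sum of $(t-t_0)^{2d}/(2d)!$ and the Taylor polynomial of $a$ at $t_0$ of degree $2d-1$. On all of $\Rb$,
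\[
0\leq a\leq A\leq a+|t-t_0|^{2d}.
\]
Hence $A=|V|^2$ on $\Rb$, with $V$ as in Lemma \ref{l:poly}.

Put $Q=(1-i\lambda(t-t_0))^{d+1}$ and $h=f/Q$. The Fourier transform of $1/Q$ is supported in $[0,\infty)$, so $\supp\hat h\subset[\lambda,\infty)$. We have
\[
\mu(D)f=\sum_{k=0}^{d+1}\frac1{k!}(D^kQ)\,\mu^{(k)}(D)h,\qquad|D^kQ|\leq C_d\lambda^k|Q|,\qquad[\lambda^k\mu^{(k)}]_d\leq[\mu]_{2d+1}.
\]
Lemma \ref{l:poly} now gives $\|VQ^{-1}\mu(D)f\|\leq C_d[\mu]_{2d+1}\nm{Vh}$. Therefore
\[
\int\frac{a\,|\mu(D)f|^2}{|Q|^2}\,dt\leq C_d[\mu]_{2d+1}^2\int\frac{(a+|t-t_0|^{2d})\,|f|^2}{|Q|^2}\,dt .
\]
Integrating with respect to $\lambda\,dt_0$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:garding}}

\begin{proof}
Take $d=4N+4$ and $K=2d$, and normalize $\nm{a}_{C^K}=1$. Let $0\leq s\leq1$ and put $\mathcal R=\nm{v}_{H^{-N}}^2$. Implicit constants depend only on $N$.

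1) If the supports of $\hat f$ and $\hat h$ are at distance at least $\delta$, then
\begin{equation}\label{e:sep}
|\ip{af,h}|\lesssim\delta^{-K}\nm{f}\nm{h}.
\end{equation}
Indeed, we may remove the frequencies below $\delta/2$ from $a$ with a smooth cutoff, and what remains is $O(\delta^{-K})$ in $L^\infty$.

Let $L$ be large, to be fixed in terms of $N$. Split $v$ smoothly into parts with frequencies in $[-2L,2L]$, $[L,\infty)$ and $(-\infty,-L]$. Each term of $\ip{av,\Lambda^{2s}v}$ that involves the first part is $O_L(\mathcal R)$. The cross terms between the other two parts are $O(\mathcal R)$, by \eqref{e:sep} and a dyadic decomposition. By complex conjugation it therefore suffices to treat the case $\supp\hat v\subset[L,\infty)$.

2) Choose a real $\theta\in C_c^\infty(-1,1)$ with $\sum_n\theta(\cdot-n)^2=1$, and set
\[
\theta_n(\tau)=\theta(\log_2\log_2\tau-n),\qquad f_n=\theta_n(D)\Lambda^sv.
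\]
Then $\theta_n$ is supported in $[\lambda_n,\lambda_n^4]$, where $\lambda_n=2^{2^{n-1}}$. For large $\tau$ and $k\geq1$,
\begin{equation}\label{e:slow}
|\theta_n^{(k)}(\tau)|\leq C_k\tau^{-k}/\log\tau .
\end{equation}
Choose also $\psi\in C_c^\infty(\frac12,2)$ with $\sum_j\psi(2^{-j}\tau)=1$ for $\tau>0$, then $\tilde\psi\in C_c^\infty(\frac18,8)$ equal to $1$ on $[\frac14,4]$, and $\phi\in C_c^\infty(\frac1{16},16)$ equal to $1$ on $[\frac18,8]$. A subscript $j$ on these functions means evaluation at $2^{-j}\tau$. Put
\[
v_j=2^{js}\phi_j(D)v,\qquad X=\sum_j\big(\nm{v_j}_a^2+2^{-2jd}\nm{v_j}^2\big).
\]
Only indices with $2^{j+4}\geq L$ occur.

We have $v_j=\sum_n\mu_{jn}(D)f_n$, where $\mu_{jn}=(2^j/\tau)^s\phi_j\theta_n$. For each $j$ a bounded number of $n$ contribute. For each $n$ the $\ell^2$-valued symbol $(\mu_{jn})_j$ has $[\,\cdot\,]_{2d+1}\lesssim1$. Also $\lambda_n^{-d}\tau^s\leq\tau^{-N}$ on $\supp\theta_n$. Lemma \ref{l:band} thus gives
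\begin{equation}\label{e:X}
X\lesssim\sum_n\nm{f_n}_a^2+\mathcal R .
\end{equation}

3) We now compare the two sums
\[
\ip{av,\Lambda^{2s}v}=\sum_j\ip{a\psi_j(D)v,\Lambda^{2s}v},\qquad\sum_n\nm{f_n}_a^2=\sum_j\sum_n\ip{a\psi_j(D)f_n,f_n}.
\]
The supports of $\psi_j$ and $(1-\tilde\psi_j)\psi_k$ are at distance $\gtrsim2^{\max(j,k)}$. By \eqref{e:sep}, inserting $\tilde\psi_j(D)$ in the second slot of each term changes either sum by $O(\mathcal R)$. Each term then has the form
\[
\ip{a\,(\mu\psi_j)(D)v_j,\ (\tilde\mu\tilde\psi_j)(D)v_j}.
\]
In the first sum $\mu=1$ and $\tilde\mu=(2^{-j}\tau)^{2s}$. In the second, $\mu=\tilde\mu=(2^{-j}\tau)^s\theta_n$.

Let $\e=s+1/\log L$. By \eqref{e:slow}, the symbols $(\mu-\mu(2^j))\psi_j$ and $(\tilde\mu-\tilde\mu(2^j))\tilde\psi_j$ have $[\,\cdot\,]_{2d+1}\lesssim\e$. By Lemma \ref{l:band}, replacing $\mu$ and $\tilde\mu$ by their values at $2^j$ changes either sum by $O(\e X)$. After this replacement the two sums coincide, since $\sum_n\theta_n(2^j)^2=1$. Using \eqref{e:X}, we conclude that
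\[
\Re\ip{av,\Lambda^{2s}v}\geq(1-C_N\e)\sum_n\nm{f_n}_a^2-C_N\mathcal R .
\]
It remains to choose $L$ and $s_0$ so that $C_N(s_0+1/\log L)\leq1$.
\end{proof}

\section{Local Energy Decay}\label{s:decay}

In this section we prove Theorem \ref{t:decay}. Fix an integer $N\geq\max(\beta,1)$. By density we may assume that $u[0]$ is smooth and compactly supported. Let $K$ be a large integer depending on $N$, and set
\[
w(x)=\nm{a(\cdot,x)}_{C^K(\Rb)}.
\]
Definition \ref{d:af} gives $\sum_j\nm{\ip{x}w}_{L^\infty(A_j)}<\infty$. Hence
\begin{equation}\label{e:w}
\|w^{1/2}h\|_{L^2(\Rb^4)}\lesssim\nm{h}_{LE(\Rb)},\qquad\|w^{1/2}h\|_{LE^*(\Rb)}\lesssim\nm{h}_{L^2(\Rb^4)}.
\end{equation}

For $T\geq10$, choose $\zeta\in C_c^\infty(3,T-3)$ equal to $1$ on $[4,T-4]$, and $\tilde\zeta\in C_c^\infty(0,T)$ equal to $1$ on $[1,T-1]$. Both take values in $[0,1]$ and have derivatives bounded independently of $T$. Put
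\[
\tilde a=\zeta a,\qquad v=\tilde\zeta\,\p_tu,\qquad f=-\zeta(a-b)v,\qquad f_0=-\mathbf 1_{[0,T]}(1-\zeta)(a-b)\p_tu .
\]
On $[0,T]$ we have
\begin{equation}\label{e:split}
u=u_1+u_2,\qquad P_bu_1=f,\quad u_1[0]=0,\qquad P_bu_2=f_0,\quad u_2[0]=u[0].
\end{equation}
Note that $f_0$ is supported in two time intervals of length $4$. Implicit constants in this section do not depend on $T$. The operator $\Lambda$ acts in $t$, and norms and inner products without a subscript are those of $L^2(\Rb^4)$.

\subsection{Decay in a Weak Norm}

\begin{lemma}\label{l:weak}
We have $\|\Lambda^{-N}(\tilde\zeta\,\p u)\|_{LE(\Rb)}\lesssim\nm{u[0]}_{\Hc}$. In particular $\|w^{1/2}\Lambda^{-N}v\|\lesssim\nm{u[0]}_{\Hc}$.
\end{lemma}

\begin{proof}
Multiplication by $\tilde\zeta$ is uniformly bounded on $H^{-N}(\Rb)$. So it is enough to bound $\Lambda^{-N}(\mathbf 1_{t>0}\p u_i)$ in $LE(\Rb)$ for $i=1,2$. By Plancherel's theorem, we may use either of $J_\pm=(1\pm\p_t)^{-N}$ in place of $\Lambda^{-N}$.

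The operator $J_+$ commutes with $P_b$ and preserves support in $t\geq0$. By \eqref{e:H2}, \eqref{e:w} and \eqref{e:diss},
\[
\nm{J_+\p u_1}_{LE}\lesssim\|\ip{D_t}^\beta J_+f\|_{LE^*(\Rb)}\leq\nm{f}_{LE^*}\lesssim\|a^{1/2}v\|\lesssim\nm{u[0]}_{\Hc}.
\]

For $\mathbf y\in\Hc$, let $Y(t)=\mathbf 1_{t>0}e^{tG_b}\mathbf y$. Then
\begin{equation}\label{e:Jminus}
J_-Y(t)=\int_0^\infty\frac{\sigma^{N-1}e^{-\sigma}}{(N-1)!}Y(t+\sigma)\,d\sigma .
\end{equation}
For $t<0$ this has norm $O(e^{t/2}\nm{\mathbf y}_{\Hc})$. For $t>0$ it equals $e^{tG_b}(1-G_b)^{-N}\mathbf y$, and $(1-G_b)^{-N}$ maps $\Hc$ to $\Hc^N$. By \eqref{e:H1}, the space-time gradient associated with $J_-Y$ has $LE(\Rb)$ norm $O(\nm{\mathbf y}_{\Hc})$. Since $\nm{f_0}_{L^1_tL^2_x}\lesssim\nm{u[0]}_{\Hc}$, Duhamel's formula gives the bound for $u_2$.
\end{proof}

\subsection{The Fractional Energy}

For $0<s<1$, put $M(T)=\sup_{0\leq t\leq T}\nm{\p u(t)}_{H^s}$. The usual finite time estimates give $M(10)\lesssim M(0)$.

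\begin{lemma}\label{l:flux}
There is $c>0$ such that for $T\geq10$
\[
c\nm{\p u(T)}_{H^s}^2+\Re\ip{\tilde av,\Lambda^{2s}v}\leq CM(0)M(T).
\]
\end{lemma}

\begin{proof}
1) Fix $\rho\in C_c^\infty(-1,1)$ with $0\leq\rho\leq1$ and $\rho=1$ near $0$. Let $d\nu=\rho(h)h^{-1-2s}dh$ on $h>0$. Write $\delta_hu(t)=u(t+h)-u(t)$, and define
\[
\mathcal E(t)=\int E[\delta_hu](t)\,d\nu(h).
\]
The real interpolation space $(\Hc,\Hc^1)_{s,2}$ is $\Hc^s$, and $\Hc^1$ is the domain of $G_0$. The semigroup description of this space \cite[Theorem 6.7.3]{BL76} gives
\[
\nm{\mathbf y}_{\Hc^s}^2\simeq\nm{\mathbf y}_{\Hc}^2+\int\|e^{hG_0}\mathbf y-\mathbf y\|_{\Hc}^2\,d\nu(h),\qquad\|e^{hG_0}\mathbf y-\mathbf y\|_{\Hc}\lesssim h^s\nm{\mathbf y}_{\Hc^s}.
\]
By Duhamel's formula, $\|u[t+h]-e^{hG_0}u[t]\|_{\Hc}\lesssim h\nm{u[t]}_{\Hc}$. Since $\int h^2d\nu<\infty$, it follows that
\begin{equation}\label{e:equiv}
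E[u](t)+\mathcal E(t)\simeq\nm{\p u(t)}_{H^s}^2,\qquad\nm{\delta_hu[t]}_{\Hc}\lesssim h^s\nm{\p u(t)}_{H^s}\quad(0<h<1).
\end{equation}

2) We have $\Box_g\delta_hu=-\delta_h(a\p_tu)$. By \eqref{e:energy},
\[
\mathcal E(T)-\mathcal E(0)=-2\Re\int\!\!\int_0^T\ip{\delta_h(a\p_tu),\delta_h\p_tu}_{L^2_x}\,dt\,d\nu(h).
\]
Split $a=\tilde a+a_0$, with $a_0=(1-\zeta)a$, and write
\[
\delta_h(a_0\p_tu)=a_0(t+h)\,\delta_h\p_tu+(\delta_ha_0)\,\p_tu .
\]
The first summand makes a non-positive contribution. In the second, $\delta_ha_0=O(h)$, and $\delta_ha_0$ vanishes for $4\leq t\leq T-5$. By the Cauchy--Schwarz inequality and \eqref{e:equiv}, it contributes $O(M(0)M(T))$.

3) On the support of $\delta_h(\tilde a\p_tu)$ we have $\delta_h\p_tu=\delta_hv$. So $\tilde a$ contributes $-2\Re\ip{\tilde av,\mathsf m(D_t)v}$, where
\[
\mathsf m(\tau)=\int|e^{ih\tau}-1|^2\,d\nu(h)=c_1\Lambda(\tau)^{2s}-c_2+r(\tau).
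\]
Here $c_1,c_2>0$, and $r$ is bounded and rapidly decreasing. To see this, write $\rho=1-(1-\rho)$, and use scaling for the first term and integration by parts for the second.

The constant $c_2$ contributes $O(E[u](0))$ by \eqref{e:diss}. For each $x$, multiplication by $\tilde a(\cdot,x)$ has norm $O(w(x))$ on $H^{-N}(\Rb)$. Hence $r$ contributes $O(\|w^{1/2}\Lambda^{-N}v\|^2)$, which is $O(E[u](0))$ by Lemma \ref{l:weak}. The lemma follows from \eqref{e:equiv}.
\end{proof}

\subsection{Combination of Estimates}

\begin{proof}[Proof of Theorem \ref{t:decay}(1)]
Take $s=s_0$ from Proposition \ref{p:garding}. Apply that proposition to $\tilde a(\cdot,x)$ and $v(\cdot,x)$, and integrate in $x$. By Lemma \ref{l:weak},
\[
\Re\ip{\tilde av,\Lambda^{2s}v}\geq-C\|w^{1/2}\Lambda^{-N}v\|^2\geq-CM(0)^2 .
\]
Lemma \ref{l:flux}, applied at every time in $[10,T]$, now gives $M(T)^2\lesssim M(0)M(T)$. This bounds the first term in \eqref{e:main}.

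Normalize $M(0)=1$ and put $e(t)=\nm{\p u(t)}_{L^2(|x|<R)}$. Fix $\phi\in C_c^\infty(0,1)$ with integral $1$. For $0<h<1$ set
\[
Z_h(t)=\int\phi(\sigma)\,\p u(t+h\sigma)\,d\sigma .
\]
By \eqref{e:equiv}, $\nm{Z_h(t)-\p u(t)}_{L^2_x}\leq C_0h^s$. By Lemma \ref{l:weak}, after letting $T\to\infty$, the norm of $Z_h$ in $L^2([1,\infty)\times\{|x|<R\})$ is at most $C_Rh^{-N}$. Chebyshev's inequality yields
\[
\big|\{t\geq1:\ e(t)>2C_0h^s\}\big|\leq C_Rh^{-2N-2s}.
\]
As $e$ is bounded, this proves \eqref{e:main} for every $p>2+2N/s$.

The function $e$ is uniformly continuous by \eqref{e:equiv} and lies in $L^p$, so it tends to zero. This conclusion extends to all data in $\Hc$ by density, because the evolution is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}(2)]
Take $s=\beta$ and $N=1$, and normalize $M(0)=1$. Set
\[
X(T)=M(T)+\nm{u}_{LE^1([0,T])},\qquad Y=\|\tilde a^{1/2}\Lambda^sv\|,\qquad Z=\|w^{1/2}\Lambda^{s-1}v\|.
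\]
Interpolation, \eqref{e:w} and Lemma \ref{l:weak} give
\[
Z\leq\|w^{1/2}v\|^s\,\|w^{1/2}\Lambda^{-1}v\|^{1-s}\lesssim X(T)^s.
\]
For fixed $x$, the operator $[\Lambda^s,[\Lambda^s,\tilde a]]$ has order $2s-2$. If $K$ is large, its norm from $H^{s-1}(\Rb)$ to $H^{1-s}(\Rb)$ is $O(w(x))$. Hence
\[
\Re\ip{\tilde av,\Lambda^{2s}v}=Y^2+\tfrac12\ip{[\Lambda^s,[\Lambda^s,\tilde a]]v,v}\geq Y^2-CZ^2 .
\]
Since $X$ is non-decreasing, Lemma \ref{l:flux} gives $M(T)^2+Y^2\lesssim X(T)+X(T)^{2s}$.

Likewise, $[\Lambda^s,\zeta(a-b)]$ has norm $O(w(x))$ from $H^{s-1}(\Rb)$ to $L^2(\Rb)$. Also $0\leq\zeta(a-b)\leq w^{1/2}\tilde a^{1/2}$. Thus \eqref{e:w} gives $\|\Lambda^sf\|_{LE^*(\Rb)}\lesssim Y+Z$. By \eqref{e:split}, Definition \ref{d:loss} and Duhamel's formula,
\[
\nm{u}_{LE^1([0,T])}\lesssim\|\Lambda^sf\|_{LE^*(\Rb)}+M(0)+\nm{f_0}_{L^1_tH^s_x}\lesssim Y+Z+M(T).
\]
Altogether $X(T)^2\lesssim X(T)+X(T)^{2s}$. Since $s<1$, $X(T)$ is bounded independently of $T$.
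\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}(1)]
Take $\Hc=(H^1(M)/\Cb)\times L^2(M)$, and replace $LE$ by $L^2_{t,x}$. By hypothesis $\|e^{tG_b}(1-G_b)^{-1}\|_{\Hc\to\Hc}\lesssim\ip{t}^{-\delta}$. If $N\delta\geq2$, the semigroup property gives $\|e^{tG_b}(1-G_b)^{-N}\|_{\Hc\to\Hc}\lesssim\ip{t}^{-2}$. By \eqref{e:Jminus}, the operator norm of $J_-(\mathbf 1_{t>0}e^{tG_b})$ then lies in $L^1(\Rb)\cap L^2(\Rb)$. Now $P_bu=-(a-b)\p_tu$ is bounded in $L^2_{t,x}$ by \eqref{e:diss}. So Duhamel's formula and Young's inequality prove Lemma \ref{l:weak} in this setting.

The proofs of Lemma \ref{l:flux} and Theorem \ref{t:decay}(1) then apply unchanged. They give $\|E[u]^{1/2}\|_{L^p(\Rb_+)}\lesssim\nm{\p u(0)}_{H^s}$. The energy is non-increasing, so the claim holds with $\delta'=1/p$.
\end{proof}

\section{Gaussian Beams near an Elliptic Orbit}\label{s:beams}

Let $\Gamma$ be as in Definition \ref{d:elliptic}, and let $x_0\in\Gamma$ be the center of $B$. After a dilation of space-time, we may assume that the orbit has period $2\pi$ in $t$.

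\subsection{The Model Operator}

Choose coordinates $(y,x')\in\Rb/2\pi\Zb\times\Rb^2$ on a tube $\Omega_0\subset\Omega$ around $\Gamma$, such that $x_0=(0,0)$ and the orbit is $y=t$, $x'=0$. Since $\tau\dot t+\xi\cdot\dot x=2\mathsf p=0$, the covector along the orbit has the form $-dt+dy+\xi'(y)\cdot dx'$. We replace $y$ by $y+\xi'(y)\cdot x'$. The covector is then $d\theta$, where
\[
\theta=y-t .
\]

We multiply the equation by the Jacobian of these coordinates. It keeps the form $D_\mu g^{\mu\nu}D_\nu+a\p_t$, now relative to the measure $dy\,dx'$, and the energy is unchanged. The damping is only multiplied by a fixed smooth positive function, so we keep the same notation.

The vector field $X^\mu=g^{\mu\nu}\p_\nu\theta$ equals $\kappa(y)(\p_t+\p_y)$ at $x'=0$, with $\kappa>0$. Replacing $x_1'$ by $\kappa(y)x_1'$ divides the Jacobian by $\kappa$, so we may assume that $\kappa=1$. In particular,
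\begin{equation}\label{e:two}
-g^{00}+g^{yy}=X^t+X^y=2\qquad\text{on }\Gamma .
\end{equation}
By Hamilton's equations, $\mathsf p(y,x',d\theta)=O(|x'|^2)$. Hence there is a real quadratic form $Q(y;\cdot,\cdot)$ such that
\[
\mathsf p(y,x',d\theta+\varsigma\,dy+\xi'\cdot dx')=2\varsigma+2Q(y;x',\xi')+O\big(\varsigma^2+|\varsigma||(x',\xi')|+|(x',\xi')|^3\big).
\]
The linearized Poincar\'e map is the flow of $Q(y)$ from $y=0$ to $y=2\pi$.

Let $\lambda$ be a large integer, let $k\in\Zb\setminus0$, and put $z=\lambda^{1/2}x'$. We have
\[
e^{-ik\lambda\theta}\,\Box_g\,e^{ik\lambda\theta}=k^2\lambda^2\mathsf p(d\theta)+k\lambda(X^\mu D_\mu+D_\mu X^\mu)+\Box_g .
\]
Taylor expansion at $x'=0$ turns this into
\begin{equation}\label{e:model}
e^{-ik\lambda\theta}\,\Box_g\,e^{ik\lambda\theta}=2k\lambda\big(D_t+L_k+\lambda^{-1/2}R_{k,\lambda}\big),\qquad L_k=D_y+kQ^w(y;z,D_z/k).
\end{equation}
Here $Q^w$ is the Weyl quantization. The remainder $R_{k,\lambda}$ is a differential operator of order two in $(t,y,z)$, whose coefficients are independent of $t$ and are $O(|k|\ip{z}^3)$. It has an asymptotic expansion in powers of $\lambda^{-1/2}$, with coefficients polynomial in $z$.

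Let $\Sc$ be the space of smooth functions of $(y,z)$ that are periodic in $y$ and Schwartz in $z$, with increasing seminorms $|\cdot|_M$. Inner products on $\Sc$ are taken in $L^2(dy\,dz)$. For $k>0$, the dilation $S_kh(y,z)=k^{1/2}h(y,k^{1/2}z)$ is unitary, and
\begin{equation}\label{e:sym}
L_k=S_kL_1S_k^{-1},\qquad L_{-k}\bar h=-\overline{L_kh}.
\end{equation}

\begin{lemma}\label{l:normal}
After changing the signs of the $\omega_j$ and adding integers to them, there is a smooth $2\pi$-periodic family $\mathcal W(y)$ of metaplectic operators on $L^2(\Rb^2_z)$ such that
\[
\mathcal W^{-1}L_1\mathcal W=D_y+H,\qquad H=\tfrac12\sum_{j=1}^2\omega_j(z_j^2+D_{z_j}^2).
\]
\end{lemma}

\begin{proof}
Let $\mathcal U(y)$ solve $(D_y+Q^w)\mathcal U=0$ with $\mathcal U(0)=I$. It is a metaplectic lift of the flow of $Q$, and two lifts of one symplectic matrix agree up to sign \cite[Chapter 4]{Fol89}. By \eqref{e:dioph}, the Poincar\'e map has four distinct eigenvalues on the unit circle. So it is symplectically conjugate to a direct sum of two rotations. With suitable signs of the $\omega_j$, this gives $\mathcal U(2\pi)=\pm\mathcal Ce^{-2\pi iH}\mathcal C^{-1}$ for a metaplectic operator $\mathcal C$. Adding $1$ to $\omega_1$ reverses the sign of $e^{-2\pi iH}$, so we may take the sign to be $+$. Then $\mathcal W(y)=\mathcal U(y)\mathcal Ce^{iyH}$ has the required properties.
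\end{proof}

These changes preserve \eqref{e:dioph}. For $n\in\Nb^2$, let $e_n\in\Sc$ be the image under $\mathcal W$ of the $n$th Hermite function, normalized in $L^2(dy\,dz)$. For $n\in\Zb^2$ put
\[
\nu_n=\omega\cdot n+\tfrac12(\omega_1+\omega_2).
\]
The functions $e^{ily}e_n$, with $l\in\Zb$ and $n\in\Nb^2$, form an orthonormal basis of eigenfunctions of $L_1$. Their eigenvalues are $l+\nu_n$.

\begin{lemma}\label{l:solve}
Let $k\in\Zb\setminus0$, $n\in\Zb^2$ and $h\in\Sc$. Assume one of the following:
\begin{enumerate}
\item $k>0$ and $n\notin\Nb^2$;
\item $k>0$, $n\in\Nb^2$ and $h\perp S_ke_n$;
\item $k<0$ and $-n-(1,1)\notin\Nb^2$.
\end{enumerate}
Then $(L_k-\nu_n)v=h$ has a solution $v\in\Sc$ that depends linearly on $h$. For each $M$ there is an $M'$, independent of $k$ and $n$, such that $|v|_M\leq C_M(|k|+|n|)^{M'}|h|_{M'}$.
\end{lemma}

\begin{proof}
For $k=1$, expand in the above basis. Both $\mathcal W$ and $\mathcal W^{-1}$ are continuous on $\Sc$, so $\Sc$ corresponds to rapidly decreasing sequences of coefficients. The divisors are $l+\omega\cdot(n'-n)$ with $l\in\Zb$ and $n'\in\Nb^2$. By \eqref{e:dioph}, they have modulus at least $c(1+|n|+|n'|)^{-C}$ unless $(l,n')=(0,n)$. The other values of $k$ follow from \eqref{e:sym} and the identity $-\nu_n=\nu_{-n-(1,1)}$.
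\end{proof}

\subsection{The Beams}

Fix a cutoff $\chi(x')$ that is supported in $\Omega_0$ and equals $1$ near $\Gamma$.

\begin{lemma}\label{l:beam}
Fix $n\in\Nb^2$. For large integers $\lambda$ there are a real number $\nu=\nu_n+O(\lambda^{-1/2})$ and a function $e=e_n+O_\Sc(\lambda^{-1/2})$ such that
\[
\Phi_{\lambda,n}=\lambda^{-1/2}\chi(x')\exp\big(i(\lambda\theta-\nu t)\big)\,e(y,\lambda^{1/2}x')
\]
satisfies $\nm{\Box_g\Phi_{\lambda,n}(t)}_{L^2}=O(\lambda^{-\infty})$ and $E[\Phi_{\lambda,n}]=2+O(\lambda^{-1/2})$.
\end{lemma}

\begin{proof}
Insert $e\sim e_n+\sum_{j\geq1}\lambda^{-j/2}e^{(j)}$ and $\nu\sim\nu_n+\sum_{j\geq1}\lambda^{-j/2}\nu^{(j)}$ into \eqref{e:model} with $k=1$. At order $j$ we obtain $(L_1-\nu_n)e^{(j)}=\nu^{(j)}e_n+h^{(j)}$, where $h^{(j)}\in\Sc$ is determined by the earlier terms. Choose $\nu^{(j)}$ so that the right side is orthogonal to $e_n$, and apply Lemma \ref{l:solve}. Borel summation gives the residual bound at $t=0$. The cutoff contributes $O(\lambda^{-\infty})$. The value of the energy follows from \eqref{e:two}.

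Finally, \eqref{e:energy} at $t=0$ shows that $\Im\nu=O(\lambda^{-\infty})$. So we may replace $\nu$ by its real part. The norm of the residual and the energy are then independent of $t$.
\end{proof}

We will alternate between two transverse profiles, one odd and one even in $z$. Property (1) below will exclude resonances. Property (2) will let us move the nodes of a superposition.

\begin{lemma}\label{l:pair}
There are $\no,\nev\in\Nb^2$ with the following properties.
\begin{enumerate}
\item For $j\in\Zb$ put $n^j=\no+j(\nev-\no)$. Then $n^j\in\Nb^2$ only for $j=0,1$, and $-n^j-(1,1)\notin\Nb^2$ for all $j$.
\item There are a decaying complex Gaussian $\mathcal G$, a non-zero complex linear form $\ell$, an integer $d\in\{1,3\}$ and a polynomial $\varpi$ with $\varpi(0)\neq0$, such that
\[
e_{\no}(0,z)=\ell(z)^d\mathcal G(z),\qquad e_{\nev}(0,z)=\varpi(z)\mathcal G(z).
\]
\end{enumerate}
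\end{lemma}

\begin{proof}
The operator $\mathcal W(0)$ maps the standard Gaussian to a decaying complex Gaussian $\mathcal G$, centered at $0$. It conjugates the two creation operators to linear combinations $\mathcal A_1,\mathcal A_2$ of the $z_i$ and $\p_{z_i}$. Thus $e_n(0,\cdot)$ is a non-zero multiple of $\mathcal A_1^{n_1}\mathcal A_2^{n_2}\mathcal G$, and
\[
\mathcal G^{-1}\mathcal A_i\,\mathcal G=\ell_i(z)+\mathbf d_i\cdot\nabla_z
\]
for linear forms $\ell_i$ and vectors $\mathbf d_i\in\Cb^2$. The forms $\ell_1,\ell_2$ are linearly independent, because the functions $\ell_i\mathcal G$ are non-zero and orthogonal. Also $\mathbf d_1\neq0$, because $\mathcal A_1$ does not commute with its adjoint.

Suppose $\mathbf d_1\cdot\nabla\ell_1\neq0$. Then $\mathcal A_1^2\mathcal G=(\ell_1^2+\mathbf d_1\cdot\nabla\ell_1)\mathcal G$ does not vanish at $0$. Take $\no=(0,1)$ and $\nev=(2,0)$, so that $n^j=(2j,1-j)$.

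Otherwise $\mathbf d_1\cdot\nabla\ell_1=0$ and $\mathbf d_1\cdot\nabla\ell_2\neq0$. Then $\mathcal A_1^3\mathcal G=\ell_1^3\mathcal G$ and $\mathcal A_1\mathcal A_2\mathcal G=(\ell_1\ell_2+\mathbf d_1\cdot\nabla\ell_2)\mathcal G$. Take $\no=(3,0)$ and $\nev=(1,1)$, so that $n^j=(3-2j,j)$. In both cases (1) is immediate.
\end{proof}

\section{Damping Construction}\label{s:construct}

\subsection{Transfer between Two Beams}

\begin{proposition}\label{p:transfer}
There is $c>0$ such that the following holds for $q\in\{3,9\}$ and all large integers $\lambda$. Let $(\Phi_{\rm in},\Phi_{\rm out})$ be the pair $(\Phi_{\lambda,\no},\Phi_{q\lambda,\nev})$, in either order, and put $\e_\lambda=\exp(-c\sqrt{\log\lambda})$. There are $T\geq\lambda$ and a smooth $a\geq0$, compactly supported in $(0,T)\times\{|x-x_0|<\lambda^{-c}\}$, such that:
\begin{enumerate}
\item $\nm{a}_{C^k}=O(\lambda^{-\infty})$ for every $k$.
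\item If $b$ is a damping that vanishes on $\Rb\times\Omega$, $P_{b+a}u=0$ and $u[0]=\Phi_{\rm in}[0]$, then
\[
\sup_{0\leq t\leq T}E_{\Rb^3\setminus\Omega}[u](t)^{1/2}\leq\e_\lambda,\qquad\min_{\vartheta\in\Rb}\|u[T]-e^{i\vartheta}\Phi_{\rm out}[0]\|_{\Hc}\leq\e_\lambda .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1) \emph{Notation.} Write $\Phi_0=\Phi_{\lambda,\no}$ and $\Phi_1=\Phi_{q\lambda,\nev}$, and let $\theta_0,\theta_1$ be their phases. For $j\in\Zb$ define
\[
\theta_j=\theta_0+j(\theta_1-\theta_0)=k_j\lambda\theta-\mu_jt,\qquad k_j=1+j(q-1),\qquad\mu_j=\nu_{n^j}+O(\ip{j}\lambda^{-1/2}).
\]
Each $k_j$ is odd, and hence non-zero. We use the variable $z=\lambda^{1/2}x'$ for all $j$, and set
\[
\mathcal B_jh=\lambda^{-1/2}k_j^{-1}\chi\,e^{i\theta_j}h,\qquad f_0=e_{\no},\qquad f_1=S_qe_{\nev}.
\]
Then $\Phi_j=\mathcal B_j(f_j+O_\Sc(\lambda^{-1/2}))$ for $j=0,1$. Note that $\|\lambda^{1/2}h\|_{L^2(dy\,dx')}=\nm{h}_{L^2(dy\,dz)}$.

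Let $\delta_\lambda=O(\lambda^{-\infty})$ be a positive upper bound for $\nm{\Box_g\Phi_0}_{L^2}+\nm{\Box_g\Phi_1}_{L^2}$, and take $T=\delta_\lambda^{-1/2}$. Then $T^{-1}=O(\lambda^{-\infty})$ and $T\delta_\lambda=O(\lambda^{-\infty})$. We write $\sigma=t/T\in[0,1]$.

2) \emph{A path of superpositions.} Fix $z_0\in\Rb^2$ with $\ell(z_0)\neq0$. For $r\geq0$ let
\[
A(r)=(A_0,A_1)=\big(f_0(0,rz_0),f_1(0,rz_0)\big)\in\Cb^2 .
\]
The function $|\mathcal G(rz_0)|$ is a positive multiple of $e^{-\gamma r^2}$ for some $\gamma>0$. Since $q\geq3$, Lemma \ref{l:pair}(2) gives
\begin{equation}\label{e:A}
A_0(0)=0,\qquad|A(r)|\gtrsim e^{-\gamma r^2}\quad(r\geq0),\qquad|A_1(r)|\lesssim e^{-\gamma r^2}|A_0(r)|\quad(r\geq1).
\end{equation}
Define the unit vector $\mathbf c(r)=(c_0,c_1)=e^{i\varphi(r)}(A_1,-A_0)/|A|$. We choose the real function $\varphi$ so that $\p_r\mathbf c\perp\mathbf c$ in $\Cb^2$. By construction
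\begin{equation}\label{e:dark}
c_0A_0+c_1A_1=0 .
\end{equation}
Thus $\bar A$ is also orthogonal to $\mathbf c$, and so $\p_r\mathbf c$ is a multiple of $\bar A$.

Let $R=(\log\lambda)^{1/4}$. Fix a smooth $r_0:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. Set $r=Rr_0(\sigma)$ if $\Phi_{\rm in}=\Phi_0$, and $r=Rr_0(1-\sigma)$ otherwise. Regarding $A$ and $\mathbf c$ as functions of $\sigma$, we have
\begin{equation}\label{e:path}
\p_\sigma\mathbf c=m(\sigma)\bar A,\qquad\supp m\subset[\tfrac14,\tfrac34],
\end{equation}
for a smooth scalar function $m$. By \eqref{e:A}, the functions $\mathbf c$ and $m$, and each fixed derivative of them, are bounded by $e^{CR^2}=\lambda^{o(1)}$.

Put $U_0=c_0\Phi_0+c_1\Phi_1$. By \eqref{e:A}, $U_0[0]$ and $U_0[T]$ are within $O(e^{-\gamma R^2})$ in $\Hc$ of unimodular multiples of $\Phi_{\rm in}[0]$ and $\Phi_{\rm out}[0]$, respectively. We compute the commutators $[\Box_g,c_j]$ from \eqref{e:model} and \eqref{e:path}, and obtain
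\begin{equation}\label{e:U0}
\Box_gU_0=-\frac{2im}{T}\lambda^{1/2}\chi\sum_{j=0,1}e^{i\theta_j}\bar A_jf_j+O_{L^2_x}\big(T^{-1}\lambda^{-1/2+o(1)}+\delta_\lambda\big).
\end{equation}

3) \emph{Moving the source onto the nodes.} Let $\eta\in[\lambda^{-1/2},\frac12]$, to be chosen below. Fix $\phi\in C_c^\infty(-1,1)$ with integral $1$, and define
\begin{gather*}
\psi(\sigma,y,z)=\eta^{-3}\phi\Big(\frac y\eta\Big)\prod_{i=1}^2\phi\Big(\frac{(z-rz_0)_i}{\eta}\Big),\\
\Pi(\vartheta)=\frac{2\pi}\eta\sum_{l\in\Zb}\phi\Big(\frac{\vartheta-2\pi l}\eta\Big)=\sum_{j\in\Zb}\hat\phi(\eta j)e^{ij\vartheta}.
\end{gather*}
We aim for the source
\[
F=-\frac{2im}T\lambda^{1/2}\psi\,e^{i\theta_0}\,\Pi(\theta_1-\theta_0)=-\frac{2im}T\lambda^{1/2}\sum_{j\in\Zb}e^{i\theta_j}\hat\phi(\eta j)\psi .
\]
For $j\neq0,1$ let $h_j=\hat\phi(\eta j)\psi$. For $j=0,1$ let
\[
h_j=\hat\phi(\eta j)\big(\psi-\ip{\psi,f_j}f_j\big),
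\]
so that $h_j\perp f_j$. Since $f_j$ is Lipschitz and $\psi$ has integral $1$,
\begin{equation}\label{e:proj}
\hat\phi(\eta j)\ip{\psi,f_j}=\bar A_j+O(\eta),\qquad j=0,1 .
\end{equation}

By Lemma \ref{l:pair}(1), we may apply Lemma \ref{l:solve} for every $j\in\Zb$ and every $\sigma$. It provides $v_j$ with $(L_{k_j}-\nu_{n^j})v_j=h_j$ and
\[
\sum_{l\leq2}|\p_\sigma^lv_j|_M\lesssim_M\lambda^{o(1)}\big(\ip{j}/\eta\big)^{C_M}|\hat\phi(\eta j)| .
\]
Define
\[
U_1=-\frac{im}T\sum_{j\in\Zb}\mathcal B_jv_j,\qquad U=U_0+U_1 .
\]
The function $U$ is supported in $\Omega$, and $U_1$ vanishes near $t=0$ and $t=T$. Now apply \eqref{e:model} term by term. Only finitely many seminorms enter, and $\sum_j\ip{j}^C|\hat\phi(\eta j)|\lesssim\eta^{-C-1}$. So there is a constant $C_*>0$, independent of $\lambda$ and $\eta$, such that
\begin{gather}
\Box_gU_1=-\frac{2im}T\lambda^{1/2}\chi\sum_{j\in\Zb}e^{i\theta_j}h_j+O_{L^2_x}\big(T^{-1}\eta^{-C_*}\lambda^{-1/2+o(1)}\big),\label{e:U1}\\
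\nm{\p_tU_1}_{L^\infty}\lesssim T^{-1}\eta^{-C_*}\lambda^{1/2+o(1)}=O(\lambda^{-\infty}).\label{e:U1t}
\end{gather}
The error in \eqref{e:U1} comes from $R_{k_j,\lambda}$, from $\mu_j-\nu_{n^j}$, from derivatives of $\chi$, and from derivatives in $\sigma$. The last of these carry an extra factor $T^{-1}$.

We now fix $\eta=\lambda^{-1/(2C_*+2)}$, so that $\eta^{-C_*}\lambda^{-1/2}=\eta$. Add \eqref{e:U0} and \eqref{e:U1}. By \eqref{e:proj}, and because $\chi=1$ on $\supp\psi$, we obtain
\begin{equation}\label{e:F1}
\nm{\Box_gU-F}_{L^1([0,T];L^2_x)}\lesssim\lambda^{o(1)}\eta .
\end{equation}

4) \emph{The damping.} Let $\phi_1\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\phi_2\in C_c^\infty(0,1)$ equal $1$ on $[\frac14,\frac34]$. Both take values in $[0,1]$. Set
\[
a=\frac{\phi_2(\sigma)}{T\eta^5}\,\phi_1\Big(\frac y\eta\Big)\prod_{i=1}^2\phi_1\Big(\frac{(z-rz_0)_i}\eta\Big)\sum_{l\in\Zb}\phi_1\Big(\frac{\theta_1-\theta_0-2\pi l}\eta\Big).
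\]
Each derivative costs at most a fixed power of $\lambda$, while $T^{-1}=O(\lambda^{-\infty})$. This proves (1). The spatial support of $a$ lies within $O(\eta+R\lambda^{-1/2})$ of $x_0$.

At a fixed time, $\theta_1-\theta_0$ equals $(q-1)\lambda y$ plus a constant. Since $\lambda\eta\geq1$, the values of $y$ in the support of $a(t)$ fill a set of measure $O(\eta^2)$. Hence $\supp a(t)$ has volume $O(\lambda^{-1}\eta^4)$.

On $\supp F$ we have $a=T^{-1}\eta^{-5}$ and $|F|\lesssim T^{-1}\eta^{-4}\lambda^{1/2+o(1)}$. Therefore
\begin{equation}\label{e:F2}
\iint_{\supp F}\frac{|F|^2}a\lesssim T\cdot\lambda^{-1}\eta^4\cdot T^{-2}\eta^{-8}\lambda^{1+o(1)}\cdot T\eta^5=\lambda^{o(1)}\eta .
\end{equation}
On $\supp a$ we have $f_j=A_j+O(\eta)$ and $e^{i(\theta_1-\theta_0)}=1+O(\eta)$. By \eqref{e:dark} and \eqref{e:U1t}, on that set
\[
\p_tU=-i\lambda^{1/2}e^{i\theta_0}\big(c_0f_0+c_1f_1e^{i(\theta_1-\theta_0)}+O(\lambda^{-1/2})\big)=O(\lambda^{1/2}\eta).
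\]
Therefore
\begin{equation}\label{e:F3}
\iint a|\p_tU|^2\lesssim T\cdot\lambda^{-1}\eta^4\cdot T^{-1}\eta^{-5}\cdot\lambda\eta^2=\eta .
\end{equation}

5) \emph{Conclusion.} Since $b$ vanishes on $\Rb\times\Omega$,
\[
P_{b+a}U=(\Box_gU-F)+(b+a)^{1/2}\big(a^{-1/2}F+a^{1/2}\p_tU\big),
\]
where $a^{-1/2}F$ is extended by zero outside $\supp F$. Multiply $U$ by a unimodular constant so that $U[0]=\Phi_{\rm in}[0]+O_{\Hc}(e^{-\gamma R^2})$. Then \eqref{e:stab}, \eqref{e:F1}, \eqref{e:F2} and \eqref{e:F3} give
\[
\sup_{0\leq t\leq T}\nm{u[t]-U[t]}_{\Hc}\lesssim e^{-\gamma\sqrt{\log\lambda}}+\lambda^{o(1)}\eta^{1/2}.
\]
As $U$ is supported in $\Omega$ and $U[T]=U_0[T]$, this proves (2).
\end{proof}

\subsection{Combination of the Transfers}

\begin{proof}[Proof of Theorem \ref{t:trap}]
Let $\lambda_0$ be a large integer and put $\lambda_n=3^n\lambda_0$. On consecutive time intervals, we use time translates of the dampings from Proposition \ref{p:transfer} to carry out the transfers
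\[
\Phi_{\lambda_n,\no}\ \longrightarrow\ \Phi_{9\lambda_n,\nev}=\Phi_{3\lambda_{n+1},\nev}\ \longrightarrow\ \Phi_{\lambda_{n+1},\no},\qquad n=0,1,2,\dots
\]
These intervals exhaust $[0,\infty)$. Let $a$ be the sum of the dampings, which have disjoint supports. If $\lambda_0$ is large, Proposition \ref{p:transfer}(1) shows that $a$ has all the properties stated in the theorem.

Let $P_{b+a}u=0$ with $u[0]=\Phi_{\lambda_0,\no}[0]$. The evolution is linear and contractive, so the errors of the individual steps add. Their total is at most
\[
\e_*=2\sum_{n\geq0}\exp\big(-c\sqrt{\log\lambda_0+n\log3}\big),
\]
which tends to zero as $\lambda_0\to\infty$. Thus $E_{\Rb^3\setminus\Omega}[u](t)\leq\e_*^2$ for all $t\geq0$. At the end of each step, $u$ is within $\e_*$ of a beam of energy $2+O(\lambda_0^{-1/2})$. The total energy is non-increasing, so $E[u](t)=2+O(\e_*+\lambda_0^{-1/2})$ for all $t\geq0$. For large $\lambda_0$ we obtain
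\[
E_\Omega[u](t)\geq(1-\e/2)E[u](0),\qquad t\geq0 .
\]

Finally, $\Re u$ and $\Im u$ are solutions, and their energies in any set add up to that of $u$. Let $u'$ be one of them with the larger initial energy, and let $u''$ be the other. Since $E_\Omega[u''](t)\leq E[u''](0)$, we have
\[
E_\Omega[u'](t)\geq E[u'](0)-\tfrac\e2E[u](0)\geq(1-\e)E[u'](0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}(2)]
After multiplication by the Riemannian density, $\p_t^2-\Delta$ has the divergence form used in Section \ref{s:beams}. Sections \ref{s:beams} and \ref{s:construct} use only the coefficients near $\Gamma$ and the energy identity \eqref{e:energy}. They therefore apply without change.
\end{proof}

\end{document}
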